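\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Critical scattering for the Hartree equation]{Scattering at the critical regularity for the radial defocusing Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every radial datum in $H^{\gamma/2-1}(\R^d)$ generates a global, scattering solution of the defocusing Hartree equation with interaction $|x|^{-\gamma}$, for all $d\ge3$ and $2<\gamma<\min\{4,d\}$. This is the regularity fixed by scaling. No smallness and no a priori bound are assumed.
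\end{abstract}
\maketitle

This paper concerns large solutions of the defocusing Hartree equation
\begin{equation}\label{eq:H}
i\partial_tu+\Delta u=F(u):=(K*|u|^2)u,\qquad K(x)=|x|^{-\gamma},\quad x\in\R^d .
\end{equation}
Throughout,
$$d\ge3,\qquad 2<\gamma<\min\{4,d\},\qquad s=\frac\gamma2-1\in(0,1).$$
The flow conserves the mass $\|u\|_2^2$ and the energy
$$E(u)=\|\nabla u\|_2^2+\frac12D(u),\qquad D(u)=\iint_{\R^d\times\R^d}\frac{|u(x)|^2|u(y)|^2}{|x-y|^\gamma}\,dxdy .$$
The scaling $u\mapsto\lambda^{d/2-s}u(\lambda^2t,\lambda x)$ preserves \eqref{eq:H} and the $\dot H^s$ norm, which no conservation law controls. The problem is whether every datum in $H^s$ gives a global solution that scatters.

At the two ends $\gamma=2$ and $\gamma=4$ a conserved quantity is critical, and the answer is positive, see \cite{MXZ3,MMRZ} and \cite{MXZ4}. Between them, scattering in $H^1$ is due to Ginibre and Velo \cite{GV}, see also \cite{Na}. For $2<\gamma<3$, Miao, Xu and Zhao \cite{MXZ2} reached $H^k$ with $k>\frac{4(\gamma-2)}{3\gamma-4}$, a threshold strictly above $s$. To our knowledge the case $k=s$ was open for every $\gamma\in(2,4)$, also for radial data.

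More is known for the cubic Schr\"odinger equation in $\R^3$, whose critical index is $\frac12$. Kenig and Merle \cite{KM} proved scattering under an a priori bound on the critical norm. Dodson \cite{Do} treated radial data in $H^k$, $k>\frac12$, and Su and Zhao \cite{SZ} removed the symmetry. The work closest to ours is by Chen, Shen, Su, Wu and Zhao \cite{CSSWZ}, who settled the radial case in $\dot H^{1/2}(\R^3)$. They construct a nonlinear approximation of the slow waves, and offset a loss in time by exponential decay in frequency. An approximation with the same role appears below.

We shall rely on two known results. Let $\cS^k(I)$ be the intersection of the spaces $L^a(I;W^{k,r})$ over all $a\in[2,\infty]$ with $\frac2a+\frac dr=\frac d2$, and let
$$Z(I)=L^{\frac2{1-s}}\big(I;L^{\frac{2d}{d-2}}(\R^d)\big).$$

\begin{thm}[Ginibre--Velo \cite{GV}]\label{thm:GV}
For $u_0\in H^1(\R^d)$ the solution of \eqref{eq:H} is global and belongs to $\cS^1(\R)$.
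\end{thm}

\begin{thm}[Local theory, see \cite{CW,MXZ1}]\label{thm:local}
For $u_0\in H^s(\R^d)$ there is a unique maximal solution that is continuous in $H^s$ and lies in $\cS^s$ on compact intervals. It depends continuously on $u_0$. For $k\ge0$ and $t_0\in I$,
\begin{equation}\label{eq:local}
\|u-e^{i(t-t_0)\Delta}u(t_0)\|_{\cS^k(I)}\lesssim\|u\|_{Z(I)}^2\|u\|_{\cS^k(I)} .
\end{equation}
If the $Z$ norm is finite on the maximal interval, then $u$ is global and scatters in every $H^k$, $k\ge s$, that contains $u_0$.
\end{thm}

\begin{remark}
Estimate \eqref{eq:local} is the Strichartz inequality with dual exponent $a=2/s$, combined with the Hardy--Littlewood--Sobolev inequality and the fractional Leibniz rule. Also $\|e^{it\Delta}g\|_{Z}\lesssim\|g\|_{\dot H^s}$ and $\cS^s\subset Z$, by Sobolev embedding.
\end{remark}

Our main result solves the problem for radial data, in the whole range of $d$ and $\gamma$.

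\begin{thm}\label{thm:main}
Let $u_0\in H^s(\R^d)$ be radial. Then the solution of \eqref{eq:H} is global, it belongs to $Z(\R)$, and there are $u_\pm\in H^s(\R^d)$ such that
$$\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{H^s}=0 .$$
\end{thm}

The starting point is an idea of Bellazzini, Ghimenti and Ozawa \cite{BGO}. The Coulomb energy bounds a weighted mass (Ruiz \cite{R}), and inserting this bound in a radial pointwise inequality (De N\'apoli \cite{DN}) gives more decay than the Sobolev norm alone. In \cite{BGO} this yields $L^p$ embeddings. We apply the idea to the potential $K*|f|^2$, with the weighted bound in the elementary form
\begin{equation}\label{eq:ruiz}
\int_{|x|\le\rho}|f|^2\,dx\le(2\rho)^{\gamma/2}D(f)^{1/2}.
\end{equation}
Write $\jb x=(1+|x|^2)^{1/2}$, and for $p\ge0$ define the norm $[f]_p$ by
$$[f]_p^2=\sup_{x\in\R^d}\int_{\R^d}K(x-y)\,(\jb x+\jb y)^p\,|f(y)|^2\,dy .$$
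In particular $K*|f|^2\le[f]_p^2\jb x^{-p}$.

\begin{thm}\label{thm:decay}
Let $f$ be scalar or vector valued, with $|f|$ radial and with Fourier support in $|\xi|\le2\lambda$, $\lambda\ge1$.
\begin{itemize}
\item[(i)] If $\lambda=1$, $\|\nabla f\|_2\le1$ and $\int_{|x|\le\rho}|f|^2\le\rho^{\gamma/2}$ for all $\rho\ge1$, then $|f(x)|^2\lesssim\jb x^{1-d+\gamma/4}$, and $[f]_p\lesssim1$ for $p<1+s^2$.
\item[(ii)] If $0\le b<\frac12$ and $\|\jb x^{-b}f\|_2\le1$, then $[f]_p\lesssim\lambda^d$ for $p<2-2b$.
\end{itemize}
\end{thm}

By \eqref{eq:ruiz} and (i), the energy alone makes the potential of the low frequencies \emph{short range}. This matters because, at the scale where we work, the mass is very large. It leads to an a priori estimate that tolerates an exponentially large mass.

Fix an even $\phi\in C_c^\infty(-2,2)$ with $0\le\phi\le1$ and $\phi=1$ on $[-1,1]$. Put $P_{\le\lambda}=\phi(-\Delta/\lambda^2)$, $P_{>\lambda}=1-P_{\le\lambda}$ and $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$. From now on $\lambda,\mu,\nu,N,\Lambda$ are dyadic. Given $N\ge32$, we call $(m(\lambda))_{\lambda\ge1}$ an \emph{$N$-weight} if
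$$m\ge1,\qquad m(\lambda)=\lambda^{1-s}\ \text{ for }\lambda\le N,\qquad 2^{-s/2}\le\frac{m(2\lambda)}{m(\lambda)}\le2^{1-s},$$
and we set $\|g\|_m^2=\sum_{\lambda\ge2}m(\lambda)^2\lambda^{2s}\|P_\lambda g\|_2^2$.

\begin{thm}\label{thm:apriori}
There are $\eps,C>0$, depending only on $d$ and $\gamma$, with the following property. Let $m$ be an $N$-weight and $1\le L\le2^{N^2/100}$. If $u_0\in H^\infty(\R^d)$ is radial and
$$E(P_{\le N}u_0)\le\eps^2,\qquad\|u_0\|_m\le\eps,\qquad\|u_0\|_2\le\eps L,$$
then
$$\sup_{t\in\R}\|P_{>N}u(t)\|_m\le C,\qquad\iint_{\R\times\R^d}\jb x^{-4}|u|^2\,dxdt\le CL .$$
\end{thm}

\begin{remark}
As in the $I$-method \cite{CKSTT}, we show that a truncated energy is almost conserved. Here the essential truncation is in the \emph{time} frequency. A wave of frequency $N$ oscillates in time at rate $N^2$, so it resonates only with products of about $N^2$ slow waves. This explains the square in $2^{N^2/100}$. With $2^{cN}$ in its place, the argument of Section 1 would cover only $s\ge\frac12$.
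\end{remark}

\begin{cor}\label{cor}
Radial solutions of \eqref{eq:H} are global and scatter in $H^k(\R^d)$ for every $k\ge s$. In particular, this holds in $H^{1/2}(\R^5)$ for the Schr\"odinger--Poisson system $i\partial_tu+\Delta u=Vu$, $V=(-\Delta)^{-1}|u|^2$.
\end{cor}

We do not treat nonradial data, nor data in $\dot H^s$ of infinite mass.

\section{Proof of Theorem \ref{thm:main}}

Here we take Theorem \ref{thm:apriori} for granted.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u_0\ne0$. For $\nu\in2^{\mathbb Z}$ and $\mu\ge2$ put
$$a_\nu=\nu^s\|P_\nu u_0\|_2,\qquad c_\mu^2=\sum_\nu\min\{(\nu/\mu)^{2-2s},(\mu/\nu)^s\}\,a_\nu^2 .$$
Since $\sum c_\mu^2<\infty$, we have $c_\mu^2\log\mu\to0$ along a sequence $\mu\to\infty$. Choose also a nondecreasing $n(\nu)\ge1$ with $n(\nu)\to\infty$, $n(2\nu)\le2^{1-s}n(\nu)$ and $\sum n(\nu)^2a_\nu^2<\infty$.

Let $\eps_0>0$ be small in terms of $\eps$ and $\|u_0\|_{\dot H^s}$. For $\mu$ in the above sequence, choose $N$ with $\eps_0/2\le N^{1-s}c_\mu\le\eps_0$, and put
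$$\Lambda=\mu/N,\qquad v_0(x)=\Lambda^{s-d/2}u_0(x/\Lambda),$$
$$m(\lambda)=\min\Big\{\lambda^{1-s},\ \max\big\{N^{1-s}(N/\lambda)^{s/2},\,n(\Lambda\lambda)\big\}\Big\}.$$
For large $\mu$ we have $N\ge32$, and $m$ is an $N$-weight that tends to infinity. Using $D(f)\lesssim\|f\|_{\dot H^{\gamma/4}}^4\le\|f\|_{\dot H^s}^2\|\nabla f\|_2^2$, we get
\begin{gather*}
E(P_{\le N}v_0)\lesssim(1+\|u_0\|_{\dot H^s}^2)\,\eps_0^2,\qquad\|v_0\|_2\le\mu^s\|u_0\|_2,\\
\|v_0\|_m^2\lesssim\eps_0^2+\sum_{\nu\ge\mu}n(\nu)^2a_\nu^2 .
\end{gather*}
Moreover $N^2\ge N^{2-2s}\ge\eps_0^2/(4c_\mu^2)$, so $N^2/\log\mu\to\infty$. We can therefore fix $\mu$ so that the three inequalities assumed in Theorem \ref{thm:apriori} hold with $L=1+\mu^s\|u_0\|_2/\eps\le2^{N^2/100}$. The same estimates apply to the smooth data $P_{\le2^j}v_0$, for all $j$.

Let $v$ be the solution with one of these data. The following bounds are uniform in $j$. By Theorem \ref{thm:apriori} and conservation of mass,
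$$\|v\|_{L^\infty H^s}+\|\jb x^{-2}v\|_{L^2_{t,x}}\le C_0,\qquad\lim_{\nu\to\infty}\|P_{>\nu}v\|_{L^\infty\dot H^s}=0 .$$
Radial symmetry and Bernstein's inequality give $|P_{\le\nu}v|\le C_\nu\jb x^{-1}$. Hence $\|P_{\le\nu}v\|_{L^6_{t,x}}\le C_\nu$.

The time exponent of $Z$ lies in $(2,\infty)$, and its space exponent is larger than the admissible one. So interpolation and Bernstein's inequality give, for some small $\vartheta>0$ and every interval $I$,
$$\|P_{\le\nu}v\|_{Z(I)}\le C_\nu\|P_{\le\nu}v\|_{L^6(I\times\R^d)}^\vartheta\|v\|_{\cS^0(I)}^{1-\vartheta}.$$
Suppose $\|v\|_{Z(I)}\le\zeta$ with $\zeta$ small. Then \eqref{eq:local} yields $\|v\|_{\cS^s(I)}\lesssim C_0$ and
$$\|v\|_{Z(I)}\le C_\nu\|P_{\le\nu}v\|_{L^6(I\times\R^d)}^\vartheta+C\|P_{>\nu}v\|_{L^\infty\dot H^s}+CC_0\zeta^2 .$$
Choose $\zeta$, and then $\nu$, so that the last two terms add up to at most $\zeta/4$. Split $\R$ into a bounded number of intervals on which the first term is at most $\zeta/4$. By continuity $\|v\|_{Z(I)}\le\zeta$ on each of them.

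Thus $\|v\|_{Z(\R)}$ is bounded uniformly in $j$. By continuous dependence, the solution with datum $v_0$ has finite $Z$ norm on its maximal interval. Theorem \ref{thm:local} and scaling conclude the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:decay}}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
In case (ii) divide $f$ by $\lambda^d$. By Bernstein's inequality, in both cases $|f|\lesssim1$ on $|x|\le4$, and
$$\int_{|x|\le\rho}|f|^2\lesssim\rho^{a},\qquad\int_{|x|\le\rho}|\nabla f|^2\lesssim\rho^{a'}\qquad(\rho\ge1).$$
Here $(a,a')=(\gamma/2,0)$ in case (i) and $(a,a')=(2b,2b)$ in case (ii). Let $n(\rho)=\rho^{d-1}|f(\rho)|^2$. The fundamental theorem of calculus on $[\rho,2\rho]$ gives
\begin{equation}\label{eq:strauss}
n(\rho)\lesssim\rho^{a-1}+\rho^{(a+a')/2}\lesssim\rho^{(a+a')/2}\qquad(\rho\ge1),
\end{equation}
which contains the pointwise bound in (i).

Fix $\kappa\in(0,1)$ with $\gamma-d+1\le\kappa\le\gamma-2$. If $|x|=r$, the average of $K(x-y)$ over the sphere $|y|=\rho$ is at most
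$$C\max\{r,\rho\}^{\kappa-\gamma}|r-\rho|^{-\kappa}.$$
This is clear when $r$ and $\rho$ are not comparable. When they are, the average is bounded by $C\int_0^\pi\psi^{d-2}(|r-\rho|+r\psi)^{-\gamma}d\psi$, and the claim follows from $\kappa>0$ and $\kappa\ge\gamma-d+1$.

In the integral defining $[f]_p^2$, the region $\max\{|x|,|y|\}\le2$ contributes $O(1)$. For dyadic $R\ge2$, the region $R<\max\{|x|,|y|\}\le2R$ contributes at most a constant times
\begin{align*}
R^{p+\kappa-\gamma}\int_0^{2R}\frac{n(\rho)\,d\rho}{|r-\rho|^\kappa}
&\lesssim R^{p+\kappa-\gamma}\Big(\int_0^{2R}n\Big)^{1-\kappa}\Big(\sup_{[0,2R]}n\Big)^\kappa\\
&\lesssim R^{p+\kappa-\gamma+a-\kappa(a-a')/2},
\end{align*}
by \eqref{eq:strauss}. In case (i) the exponent equals $p-(1+s)+\kappa(1-s)/2$, which is at most $p-1-s^2$ because $\kappa\le2s$. In case (ii) it is at most $p-2+2b$. In both cases we can sum over $R$.
\end{proof}

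The norms $[\,\cdot\,]_p$ control the whole nonlinearity, including the exchange terms. Put $F(f_1,f_2,f_3)=(K*(f_1\bar f_2))f_3$, and let $F(f;g,h)$ denote this expression with $f,g,h$ in any order. Put also
$$[f]_{p,\lambda}=[\lambda^{s-d/2}f(\cdot/\lambda)]_p .$$
For $p<2$, the definition and Theorem \ref{thm:decay}(ii) give
\begin{equation}\label{eq:scale}
[f]_{p,\lambda}\le(\mu/\lambda)^{1-p/2}[f]_{p,\mu}\quad(\mu\le\lambda),\qquad[f]_{p,\mu}\lesssim\mu^s\|f\|_2 ,
\end{equation}
the second bound for radial $f$ with Fourier support in $|\xi|\le2\mu$.

\begin{prop}\label{prop:tri}
If $a,a'\ge0$ and $a+a'\le\frac{p+p'}2$, then
\begin{equation}\label{eq:tri}
\|\jb{\lambda x}^{a}F(f;g,h)\|_2\lesssim\lambda^2[g]_{p,\lambda}[h]_{p',\lambda}\|\jb{\lambda x}^{-a'}f\|_2 .
\end{equation}
More generally, if $(f,f',g,h)$ is any arrangement of $(f_1,f_2,f_3,f_4)$, then
\begin{equation}\label{eq:quad}
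\iint K(x-y)(\jb x+\jb y)^{\frac{p+p'}2}|f_1f_2|(y)\,|f_3f_4|(x)\,dxdy\le[g]_p[h]_{p'}\|f\|_2\|f'\|_2 .
\end{equation}
\end{prop}

\begin{proof}
Group the four factors in two pairs, so that each of $g,h$ is paired with one of $f,f'$ evaluated at the other point. The Cauchy--Schwarz inequality in $(x,y)$ gives \eqref{eq:quad}. Then \eqref{eq:tri} follows by duality and scaling.
\end{proof}

\section{Proof of Theorem \ref{thm:apriori}}

In this section constants depend only on $d$ and $\gamma$, and $\|\cdot\|$ is the norm of $L^2(\R\times\R^d)$. We fix
$$q=1+\tfrac{s^2}4,\quad\sigma=\tfrac12+\eta,\quad b=\tfrac14+\eta,\quad q_1=\tfrac32-3\eta,\quad q_2=2-\eta .$$
Since $q>1$ and $d-1-\gamma/4>5/4$, we can take $\eta>0$ so small that
\begin{equation}\label{eq:exp}
\begin{gathered}
\sigma+b\le2\sigma\le q\le q_1<2-2b,\qquad1+\sigma\le\tfrac{q+q_2}2,\\
2\sigma+b\le\min\{\tfrac{q+q_1}2,\ d-1-\tfrac\gamma4\}.
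\end{gathered}
\end{equation}

Let $\tau$ be the frequency dual to $t$, and let $T_{\le\lambda}$ be the multiplier $\phi(\tau/\lambda^2)$. Then $T_{\le\lambda}e^{it\Delta}=e^{it\Delta}P_{\le\lambda}$. Define
$$S_{\le\lambda}=T_{\le\lambda}P_{\le\lambda},\qquad Q=1-S_{\le1},\qquad\Pi=T_{\le N}P_{\le N^2},$$
and $S_\lambda=S_{\le\lambda}-S_{\le\lambda/2}$ for $\lambda\ge2$. Dyadic sums now run over $\lambda\ge1$, with $S_1=S_{\le1}$ and $P_1=P_{\le1}$. The retarded Duhamel operator is
$$\cI G(t)=-i\int_{-\infty}^te^{i(t-t')\Delta}G(t')\,dt' .$$
It commutes with translations in $(t,x)$, so it does not enlarge space-time Fourier supports.

Choose finitely many unit vectors $\theta$ and smooth symbols of order zero, supported in $\{|\xi|\ge\frac1{16},\ \theta\cdot\xi\ge\frac34|\xi|\}$, whose sum is $1$ for $|\xi|\ge\frac18$. Call $P_\theta$ the corresponding multipliers. For $t_0\in\R$ put
$$\omega_\theta=\big\langle(\theta\cdot x+\tfrac1{32}|t-t_0|)_+\big\rangle^{-b},\qquad W=(\jb x+|t-t_0|)^{-b},$$
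so that
\begin{equation}\label{eq:wW}
W\lesssim\omega_\theta\lesssim\jb x^bW .
\end{equation}
These weights change at most polynomially under translations. Hence multipliers of order zero, and convolutions with integrable rapidly decreasing kernels, are bounded on the corresponding weighted spaces. We use this without comment.

\begin{prop}\label{prop:lin}
Uniformly in $t_0$,
\begin{equation}\label{eq:lin}
\|\omega_\theta\cI P_\theta G\|_{L^\infty L^2}+\|\jb x^{-\sigma}\omega_\theta\cI P_\theta G\|\lesssim\|\jb x^\sigma\omega_\theta P_\theta G\| .
\end{equation}
The same holds with $1$ in place of $\omega_\theta$. The operator $(1-\sum_\theta P_\theta)\cI Q$ is convolution with a bounded, rapidly decreasing kernel. Consequently
\begin{equation}\label{eq:lin0}
\|\cI QG\|_{L^\infty L^2}+\|\jb x^{-\sigma}\cI QG\|\lesssim\|\jb x^\sigma G\| .
\end{equation}
\end{prop}

\begin{proof}
We use a positive commutator. Take a smooth $\zeta>0$ with $|\zeta^{(j)}|\lesssim_j\zeta$, comparable to $\jb z^{-1}$ for $z\le0$ and to $\jb z^{-1/2-b}$ for $z\ge0$. Put $y=\theta\cdot x$ and
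\begin{gather*}
g(z)=\int_z^\infty\zeta^2,\qquad n(z)=1+\int_z^\infty\jb{z'}^{-2\sigma}dz',\\
a(t,y)=n\Big(\frac yR\Big)\,g\Big(\frac{y+|t-t_0|/32}R\Big),
\end{gather*}
where $R$ is a large constant. Then $a\simeq\omega_\theta^2$ and
$$-\partial_ya=k_1^2+k_2^2,\qquad|\partial_ta|=k_2^2/32,$$
with $k_1^2=R^{-1}\jb{y/R}^{-2\sigma}g$ and $k_2^2=R^{-1}n\zeta^2$.

Let $f=\cI P_\theta G$ and $D_y=-i\partial_y$. On the Fourier support of $f$ we have $\theta\cdot\xi\ge\frac3{64}$. So $D_yf=h(D_y)f$ for a real symbol $h\ge\frac1{32}$ of order one. Since $|\partial_y^jk_i|\lesssim_jR^{-j}k_i$, the usual commutator estimate gives $\|[k_i,h(D_y)]f\|_2\lesssim R^{-1}\|k_if\|_2$. Therefore
\begin{align*}
\frac d{dt}\int a|f|^2&=\int\partial_ta\,|f|^2-2\sum_i\operatorname{Re}\jb{k_iD_yf,k_if}+2\operatorname{Im}\int a\bar fP_\theta G\\
&\le-\Big(\frac1{32}-\frac CR\Big)\sum_i\|k_if\|_2^2+2\int a|f||P_\theta G| .
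\end{align*}
Fix $R$ large and integrate in time. As $k_1\simeq\jb y^{-\sigma}\omega_\theta$ and $\jb y\le\jb x$, the Cauchy--Schwarz inequality gives \eqref{eq:lin}. For the version without $\omega_\theta$, take $g=1$ and $k_2=0$.

Finally, the symbol of $(1-\sum P_\theta)Q$ is supported in $|\xi|\le\frac18$, $|\tau|\ge1$. There $\cI$ is the smooth multiplier $-(\tau+|\xi|^2)^{-1}$, which gives the claim on the kernel.
\end{proof}

We introduce the scale invariant norms
$$\|f\|_{X_\lambda}=\lambda^s\|f\|_{L^\infty L^2}+\lambda^{1+s}\|\jb{\lambda x}^{-\sigma}f\|,\qquad\|G\|_{X^*_\lambda}=\lambda^{s-1}\|\jb{\lambda x}^\sigma G\|,$$
and their weighted sums
$$\cN(f)^2=\sum_\lambda m(\lambda)^2\|S_\lambda f\|_{X_\lambda}^2,\qquad\cN^*(G)^2=\sum_\lambda m(\lambda)^2\|S_\lambda G\|_{X_\lambda^*}^2 .$$
Note that
\begin{equation}\label{eq:m}
N^{1-s}(N/\lambda)^{s/2}\le m(\lambda)\le\lambda^{1-s}\qquad(\lambda\ge N).
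\end{equation}

\begin{prop}\label{prop:dyadic}
The quantities
\begin{gather*}
\sup_t\|f(t)\|_m,\qquad\|f\|_{L^\infty L^2},\qquad\|P_{\le2N}f\|_{L^\infty H^1},\\
\|\jb x^{-\sigma}f\|,\qquad\sup_\mu\|P_\mu f\|_{X_\mu}
\end{gather*}
are all $\lesssim\cN(f)$. Moreover
\begin{align}
\cN(Qe^{it\Delta}g)+\|\Pi Qe^{it\Delta}g\|_{L^\infty H^1}&\lesssim\|g\|_m,\label{eq:free}\\
\cN(\cI QG)+\|\Pi\cI QG\|_{L^\infty H^1}&\lesssim\cN^*(G).\label{eq:duh}
\end{align}
\end{prop}

\begin{proof}
We have $P_\mu S_\lambda=0$ unless $\lambda\ge\mu/4$. Since $\sigma<1$,
\begin{gather*}
\|P_\mu f\|_{X_\mu}\lesssim\sum_{\lambda\ge\mu/4}(\mu/\lambda)^s\|S_\lambda f\|_{X_\lambda},\\
\|\jb x^{-\sigma}f\|\lesssim\sum_\lambda\lambda^{\sigma-1-s}\|S_\lambda f\|_{X_\lambda}.
\end{gather*}
The first assertion follows by Schur's test. Estimate \eqref{eq:free} is the classical local smoothing estimate for free waves. The bound for $\cN(\cI QG)$ is \eqref{eq:lin0}, rescaled to each $\lambda$.

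It remains to bound $P_\mu\Pi\cI QG$ for $\mu\ge4N$. On its Fourier support $|\tau|\le2N^2$ and $|\tau+|\xi|^2|\gtrsim\mu^2$, and only $S_\lambda G$ with $\lambda\simeq\mu$ contribute. Bernstein's inequality in time and \eqref{eq:m} give
$$\mu\|P_\mu\Pi\cI QG\|_{L^\infty L^2}\lesssim\frac N\mu\sum_{\lambda\simeq\mu}\|S_\lambda G\|\lesssim\Big(\frac N\mu\Big)^{s/2}\cN^*(G),$$
which is summable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:apriori}]
By Theorems \ref{thm:GV} and \ref{thm:local}, $u\in\cS^k(\R)$ for all $k$, and $u=e^{it\Delta}u_-+\cI F(u)$ with $u_-\in H^\infty$. Put
$$\ell=S_{\le1}u,\qquad w=\Pi u,\qquad J=\lfloor N^2/100\rfloor .$$
We expand the waves generated by $\ell$ in homogeneous terms. Let $\alpha_1=\ell$, and for odd $j\ge3$ let
$$\alpha_j=\cI QG_j,\qquad G_j=\sum_{j_1+j_2+j_3=j}F(\alpha_{j_1},\alpha_{j_2},\alpha_{j_3}),$$
all indices being odd. By induction $\alpha_j$ is radial, and
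\begin{equation}\label{eq:supp}
\alpha_j\ \text{ has Fourier support in }\ |\xi|\le2j,\quad|\tau|\le2j .
\end{equation}
Define
$$A=\sum_{j\le J}\alpha_j,\quad\beta=u-A,\quad B=F(u)-F(A),\quad\cR=F(A)-\sum_{3\le j\le J}G_j .$$
Then $\Pi A=A$, $\Pi F(A)=F(A)$, and
\begin{gather}
\beta=Qe^{it\Delta}u_-+\beta^\flat,\qquad\beta^\flat=\cI Q(B+\cR),\label{eq:beta}\\
(i\partial_t+\Delta)A=F(A)+H,\qquad H=S_{\le1}B-Q\cR .\label{eq:A}
\end{gather}
For a bounded interval $I$ let
$$\cM_I(f)=\int_I\int_{\R^d}\jb x^{-2\sigma}\big(|\nabla f|^2+\jb x^{-2}|f|^2\big)\,dxdt .$$
The quantity to be controlled is
$$\delta^2=\sup_tE(w(t))^{1/2}+\cN(\beta)+\sup_{|I|\ge1}\Big(\frac{\cM_I(\ell)}{\min\{|I|^{1/2},L\}}\Big)^{1/2}.$$
We claim that there is $\delta_0>0$ such that
\begin{equation}\label{eq:claim}
\delta\le\delta_0\quad\Longrightarrow\quad\delta^2\lesssim\eps+\delta^3 .
\end{equation}

Assume $\delta\le\delta_0$. We use the following estimates, whose proofs are given in Lemmas \ref{lem:alpha}--\ref{lem:energy} below:
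\begin{gather}
\sup_t\,[\alpha_j]_q\lesssim\delta4^{-j}\qquad(j\ge1),\label{eq:a1}\\
\|\jb x^{-b}\alpha_j\|_{L^\infty L^2}+\|G_j\|_{L^\infty L^2}\lesssim\delta^44^{-j}\qquad(j\ge3),\label{eq:a2}\\
\|\jb x^\sigma\cR\|+\cN^*(\cR)\lesssim\delta^4,\label{eq:a3}\\
\cN^*(B)+\cN^*(F(w)-F(A))\lesssim\delta^4,\label{eq:B}\\
\sup_t|E(w(t))-E(w(0))|\lesssim\delta^6 .\label{eq:E}
\end{gather}

By \eqref{eq:duh}, \eqref{eq:a3} and \eqref{eq:B},
\begin{equation}\label{eq:flat}
\cN(\beta^\flat)+\|\Pi\beta^\flat\|_{L^\infty H^1}\lesssim\delta^4 .
\end{equation}
For $3\le j\le J$, the function $P_{>N}\alpha_j$ has Fourier support in $|\xi|\ge N$, $|\tau|\le N^2/50$. There $\cI$ is a smooth multiplier, bounded on $L^\infty L^2$. Also $P_{>N}\ell=0$. So \eqref{eq:supp} and \eqref{eq:a2} give
\begin{equation}\label{eq:near}
\sup_t\|P_{>N}A(t)\|_m\lesssim\|P_{>N}A\|_{L^\infty H^1}\lesssim\sum_{j\ge3}j\|G_j\|_{L^\infty L^2}\lesssim\delta^4 .
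\end{equation}

Put $\eps'=\eps+\delta^3$. The operator $\Pi-P_{\le N}$ annihilates free waves, so
$$w(0)-P_{\le N}u_0=P_{>N}A(0)+\big((\Pi-P_{\le N})\beta^\flat\big)(0).$$
The right side is $O(\delta^4)$ in $H^1$. Since $D^{1/4}$ is a norm dominated by the $H^1$ norm,
\begin{equation}\label{eq:Esum}
E(f+g)\lesssim E(f)+\|g\|_{H^1}^2+\|g\|_{H^1}^4 .
\end{equation}
Together with \eqref{eq:E}, this gives $\sup_tE(w(t))^{1/2}\lesssim\eps'$.

Letting $t\to-\infty$ we obtain $\|\nabla P_{\le N}u_-\|_2\lesssim\eps'$. On the other hand, \eqref{eq:beta} at $t=0$ gives
$$P_{>N}u_-=P_{>N}\big(u_0-A(0)-\beta^\flat(0)\big).$$
Hence $\|u_-\|_m\lesssim\eps'$, by \eqref{eq:flat} and \eqref{eq:near}. Now \eqref{eq:free} and \eqref{eq:flat} give
$$\cN(\beta)+\|\Pi\beta\|_{L^\infty H^1}\lesssim\eps' .$$

Since $A=w-\Pi\beta=u-\beta$, it follows that $\sup_tE(A)^{1/2}\lesssim\eps'$ and $\|A\|_{L^\infty L^2}\lesssim\eps'L$. Also $\|\jb x^\sigma H\|\lesssim\delta^4$. The Morawetz estimate of Lemma \ref{lem:mor}, applied to \eqref{eq:A}, yields
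\begin{equation}\label{eq:MA}
\cM_I(A)\lesssim\eps'^2\min\{|I|^{1/2},L\}\qquad(|I|\ge1).
\end{equation}
The same bound holds for $\ell=S_{\le1}A+S_{\le1}\beta$, because $\|\jb x^{-\sigma}\beta\|\lesssim\eps'$. This proves \eqref{eq:claim}.

We now use continuity in the size of the datum. The data $\vartheta u_0$, $0\le\vartheta\le1$, all satisfy the hypotheses. By Theorem \ref{thm:GV} and the Strichartz estimates for differences, the corresponding solutions depend continuously on $\vartheta$ in every $\cS^k(\R)$. So $F(u)$ and its time derivatives depend continuously on $\vartheta$ in $L^1(\R;H^k)$. Local smoothing and the bound $\|\jb x^{-1}e^{it\Delta}g\|\lesssim\|g\|_2$ of \cite{KY} then show that $Qu$ is continuous in the norm $\cN$, and that $\ell$ is continuous in the norm
$$\|\ell\|_{L^\infty L^2}+\|\jb x^{-1}\ell\|+\|\jb x^{-\sigma}\nabla\ell\| .$$
By \eqref{eq:lin0}, \eqref{eq:scale} and \eqref{eq:tri} with $p=p'=q_2$, the finitely many $\alpha_j$, $3\le j\le J$, are continuous in the norm $\cN$.

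Thus $\delta$ is a finite continuous function of $\vartheta$, and it vanishes at $\vartheta=0$. If $\eps$ is small, \eqref{eq:claim} forces $\delta^2\lesssim\eps$ up to $\vartheta=1$. Both conclusions of the theorem follow from $u=A+\beta$, \eqref{eq:near}, \eqref{eq:MA} and Proposition \ref{prop:dyadic}.
\end{proof}

In the next three lemmas $0<\delta\le\delta_0$, with $\delta_0$ small.

\begin{lem}\label{lem:alpha}
Estimates \eqref{eq:a1}, \eqref{eq:a2} and \eqref{eq:a3} hold.
\end{lem}

\begin{proof}
Since $\ell=S_{\le1}w$, inequality \eqref{eq:ruiz} gives at all times
$$\|\nabla\ell\|_2\lesssim\delta^2,\qquad\int_{|x|\le\rho}|\ell|^2\lesssim\delta^2\rho^{\gamma/2}\quad(\rho\ge1).$$
Split $\ell=\ell_0+\ell_1$ with $\ell_0=P_{\le1/256}\ell$. Then $\ell_1$ is the convolution of $\nabla\ell$ with a Schwartz kernel. Theorem \ref{thm:decay} and \eqref{eq:exp} give
\begin{equation}\label{eq:l}
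[\ell_0]_q\lesssim\delta,\qquad|\ell_0|^2\lesssim\delta^2\jb x^{-2\sigma-b},\qquad[\nabla\ell_0]_{q_1}+[\ell_1]_{q_1}\lesssim\delta^2 .
\end{equation}
By the Cauchy--Schwarz inequality, $V_0=K*|\ell_0|^2$ satisfies
\begin{equation}\label{eq:V}
V_0\lesssim\delta^2\jb x^{-2\sigma},\qquad|\nabla V_0|\lesssim\delta^2\jb x^{-2\sigma-b}.
\end{equation}

We estimate the $\alpha_j$ in a norm that is local in time, and therefore does not see $L$:
$$\|f\|_Y=\|\jb x^{-b}f\|_{L^\infty L^2}+\sup_{t_0}\Big(\|\jb x^{-\sigma}Wf\|+\sum_\theta\|\jb x^{-\sigma}\omega_\theta P_\theta f\|\Big).$$
First,
\begin{equation}\label{eq:l1}
\|\ell_1\|_Y+\sup_{t_0}\|\jb x^{-\sigma-1}W\ell_0\|\lesssim\delta^2 .
\end{equation}
Indeed, $\cM_I(\ell)\le\delta^4|I|^{1/2}$ and $b>\frac14$. Summing over dyadic values of $|t-t_0|$, we see that the density of $\cM(\ell)$, weighted by $\jb{t-t_0}^{-2b}$, has integral $O(\delta^4)$. This handles $W$, and it handles $\omega_\theta$ in the region $|x|\le|t-t_0|/64$. In the remaining region $\jb x^{-2\sigma}\lesssim\jb{t-t_0}^{-2\sigma}$ is integrable in time, and we use $\|\nabla\ell\|_2\lesssim\delta^2$.

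Next let $G=F(f;g,h)$. Put $z(g)=\delta$ if $g=\ell_0$, and $z(g)=\sup_t[g]_{q_1}$ otherwise. We claim that
\begin{equation}\label{eq:Y}
\|\cI QG\|_Y+\|G\|_{L^\infty L^2}\lesssim z(g)z(h)\|f\|_Y .
\end{equation}
We have $W(t,x)\lesssim W(t,y)\max\{1,\jb y/\jb x\}^b$. Since $\sigma+b\le q$, inequality \eqref{eq:quad} bounds $\|G\|_{L^\infty L^2}$ and $\|\jb x^{-\sigma}WG\|$ by the right side of \eqref{eq:Y}. By Proposition \ref{prop:lin}, this takes care of $(1-\sum P_\theta)\cI QG$. By \eqref{eq:lin} and \eqref{eq:wW}, it remains to bound $\|\jb x^\sigma\omega_\theta P_\theta G\|$. There are three cases.

\emph{One of $g,h$ is not $\ell_0$.} Since $2\sigma+b\le(q+q_1)/2$, inequality \eqref{eq:quad} gives
\begin{equation}\label{eq:good}
\|\jb x^{\sigma+b}WP_\theta G\|\lesssim z(g)z(h)\|\jb x^{-\sigma}Wf\| .
\end{equation}
This suffices, by \eqref{eq:wW}.

\emph{Both are $\ell_0$, and $f$ is inside the convolution.} The outer factor $\ell_0$ has frequencies $|\xi|\le\frac1{128}$. So in $P_\theta G$ we may replace $K$ by $P_{>1/64}K$, which is integrable and rapidly decreasing. The pointwise bound in \eqref{eq:l} then gives \eqref{eq:good} again.

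\emph{$G=V_0f$.} Write $P_\theta G=V_0P_\theta f+[P_\theta,V_0]f$. By \eqref{eq:V},
$$\|\jb x^\sigma\omega_\theta V_0P_\theta f\|\lesssim\delta^2\|\jb x^{-\sigma}\omega_\theta P_\theta f\| .$$
Again by \eqref{eq:V}, the kernel of the commutator is bounded, for every $M$, by
$$C_M\delta^2\jb x^{-2\sigma-b}|x-y|^{1-d}\jb{x-y}^{-M}.$$
So the commutator satisfies the bound in \eqref{eq:good}. This proves \eqref{eq:Y}.

For the remaining term $G=F(\ell_0)$ we have $P_\theta G=0$ and $|G|\lesssim\delta^2\jb x^{-1}|\ell_0|$. By Hardy's inequality and \eqref{eq:l1}, the left side of \eqref{eq:Y} is then $O(\delta^4)$.

Let $y_1=\delta^2$ and $y_j=\|\alpha_j\|_Y+\|G_j\|_{L^\infty L^2}$ for $j\ge3$. By Theorem \ref{thm:decay}(ii) and \eqref{eq:supp}, $z(\alpha_j)\lesssim j^dy_j$ for $j\ge3$. In each term of $G_j$, expand $\alpha_1=\ell_0+\ell_1$ and take as $f$ a factor of largest index. If all indices equal $1$, take a factor $\ell_1$ when there is one. We find
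$$y_j\lesssim\delta^{-2}\sum_{\substack{j_1+j_2+j_3=j\\ j_1\ge j_2\ge j_3}}y_{j_1}\,(j_2^dy_{j_2})\,(j_3^dy_{j_3}).$$
The sum of $j_1^{-d-2}j_2^{-2}j_3^{-2}$ over this range is $O(j^{-d-2})$. Hence, by induction,
$$y_j\le\delta^2(C\delta)^{j-1}j^{-d-2}.$$
For small $\delta_0$ this gives \eqref{eq:a1} and \eqref{eq:a2}.

Finally let $x_1=L^{1/2}\delta^2$, and $x_j=\|\jb x^{-\sigma}\alpha_j\|$ for $j\ge3$. By the definition of $\delta$,
$$\|\jb x^{-\sigma}\ell_1\|+\|\jb x^{-\sigma-1}\ell_0\|\lesssim x_1 .$$
Apply \eqref{eq:lin0} and \eqref{eq:tri} with $a=a'=\sigma$, and treat $F(\ell_0)$ by the convolution kernel as before. This gives the same recursion with $x_j$ and $x_{j_1}$ in place of $y_j$ and $y_{j_1}$. So, with a larger $C$,
$$x_j\le L^{1/2}\delta^2(C\delta)^{j-1}j^{-d-2}.$$
The terms of $\cR$ have total index between $J+1$ and $3J$. Therefore \eqref{eq:tri} gives $\|\jb x^\sigma\cR\|\lesssim L^{1/2}\delta^44^{-J}$. By \eqref{eq:supp}, $\cN^*(\cR)\lesssim J\|\jb x^\sigma\cR\|$. Since $L\le2^{J+1}$, \eqref{eq:a3} follows.
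\end{proof}

\begin{lem}\label{lem:B}
Estimate \eqref{eq:B} holds.
\end{lem}

\begin{proof}
Let $f$ be $\beta$ or $\Pi\beta$, so that $\cN(f)\lesssim\delta^2$, and let $f_\lambda=S_\lambda f$. By telescoping, $F(A+f)-F(A)$ is a sum of terms $F(f_\lambda;g,h)$, where each of $g,h$ is an $\alpha_j$ or an $f_\mu$ with $\mu\le\lambda$. By \eqref{eq:scale} and \eqref{eq:a1}, uniformly in time,
\begin{equation}\label{eq:atoms}
[\alpha_j]_{q,\lambda}\lesssim\delta4^{-j},\qquad[f_\mu]_{q,\lambda}\le[f_\mu]_{q_2,\lambda}\lesssim\delta(\mu/\lambda)^{\eta/2}.
\end{equation}
These bounds are summable in $j$ and $\mu$. By \eqref{eq:tri},
\begin{equation}\label{eq:crude}
\|S_\nu F(f_\lambda;g,h)\|_{X_\nu^*}\lesssim\Big(\frac\lambda\nu\Big)^{1-s}\Big\langle\frac\nu\lambda\Big\rangle^\sigma\sup_t\big([g]_{q,\lambda}[h]_{q,\lambda}\big)\|f_\lambda\|_{X_\lambda}.
\end{equation}
We use this as it stands when $\nu\simeq\lambda$. When $\nu\gg\lambda$, only terms containing an $\alpha_j$ with $j\gtrsim\nu$ survive, so we gain a factor $e^{-c\nu}$.

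When $\nu\ll\lambda$, a surviving term contains either an $\alpha_j$ with $j\gtrsim\lambda$, or an $f_\mu$ with $\mu\simeq\lambda$. In the first case \eqref{eq:crude} gains $e^{-c\lambda}$. In the second case we use
$$\|\jb{\nu x}^\sigma S_\nu G\|\lesssim\nu\,\||x|G\|\le\frac\nu\lambda\|\jb{\lambda x}G\| ,$$
which holds because $\sigma\le1$ and $|x|^{-1}\in L^2_{loc}(\R^d)$. Then \eqref{eq:tri}, with $(a,a',p,p')=(1,\sigma,q_2,q)$, gives the factor $(\nu/\lambda)^s$ in place of $(\lambda/\nu)^{1-s}$. Altogether,
$$\|S_\nu(F(A+f)-F(A))\|_{X_\nu^*}\lesssim\delta^2\sum_\lambda\min\Big\{\Big(\frac\nu\lambda\Big)^s,\Big(\frac\lambda\nu\Big)^2\Big\}\|f_\lambda\|_{X_\lambda}.$$
Since $m$ is an $N$-weight, Schur's test gives \eqref{eq:B}.
\end{proof}

\begin{lem}\label{lem:energy}
Estimate \eqref{e:=dummy} holds, that is, $\sup_t|E(w(t))-E(w(0))|\lesssim\delta^6$.
\end{lem}

\begin{proof}
We have $(i\partial_t+\Delta)w=F(w)+G$, where
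$$G=\Pi B-(F(w)-F(A)),\qquad\cN^*(G)\lesssim\delta^4 .$$
With $\jb{\cdot,\cdot}$ the scalar product of $L^2(\R^d)$,
$$\frac d{dt}E(w)=-2\operatorname{Re}\jb{G,\partial_t\Pi\beta}-2\operatorname{Re}\jb{G,\partial_tA}.$$
So it suffices to show that, for every bounded interval $I$,
\begin{equation}\label{e:=dummy}
\Big|\int_I\jb{G,\partial_t\Pi\beta}\,dt\Big|+\Big|\int_I\jb{G,\partial_tA}\,dt\Big|\lesssim\delta^6 .
\end{equation}
Recall that if a function $e(t)$ has spectrum in $|\tau|\ge\Omega$, then
\begin{equation}\label{eq:osc}
\Big|\int_Ie\,dt\Big|\lesssim\min\{\Omega^{-1}\|e\|_{L^\infty},\ \Omega^{-1/2}\|e\|_{L^2}\}.
\end{equation}

\emph{The term $\jb{G,\partial_t\Pi\beta}$.} Put $e_{\nu\mu}=\jb{S_\nu G,\partial_tS_\mu\Pi\beta}$ and
$$g_\nu=m(\nu)\|S_\nu G\|_{X_\nu^*},\qquad h_\mu=m(\mu)\|S_\mu\Pi\beta\|_{X_\mu}.$$
If $\nu\simeq\mu$, then \eqref{eq:m} gives
$$\|e_{\nu\mu}\|_{L^1}\lesssim\frac{\min\{\mu,N\}^2}{\mu^{2s}m(\mu)^2}\,g_\nu h_\mu\lesssim g_\nu h_\mu .$$
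Suppose instead that $\lambda=\max\{\nu,\mu\}\ge16\min\{\nu,\mu\}$. The spatial frequencies of the two factors must match, so $e_{\nu\mu}$ has spectrum in $|\tau|\ge\lambda^2/8$. Both $G$ and $\Pi\beta$ have time frequencies $O(N^2)$, so $e_{\nu\mu}=0$ unless $\lambda\lesssim N$. In that range, Bernstein's inequality in time gives
$$\|S_\nu G\|_{L^\infty L^2}\lesssim\nu g_\nu,\qquad\|\partial_tS_\mu\Pi\beta\|_{L^\infty L^2}\lesssim\mu h_\mu .$$
By \eqref{eq:osc}, $|\int_Ie_{\nu\mu}|\lesssim\min\{\nu/\mu,\mu/\nu\}g_\nu h_\mu$. The sum over all $\nu,\mu$ is $O(\delta^6)$.

\emph{The part of $\jb{G,\partial_tA}$ that is linear in $\beta$.} It equals
$$e=\jb{\Pi F'(A)\beta-F'(A)\Pi\beta,\ \partial_tA},$$
where $F'(A)$ is the real-linear derivative of $F$. By \eqref{eq:supp}, the three factors $A$ shift $\tau$ and $\xi$ by at most $6J\le N^2/16$ in total. Hence $T_{\le N/2}\beta$ contributes nothing to $e$, and the rest of $\beta$ contributes only frequencies $|\tau|\ge N^2/8$.

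By Hardy's inequality, \eqref{eq:a1} and \eqref{eq:a2}, we have $\|F(A)\|_2\lesssim\delta^2\|\jb x^{-1}A\|_2\lesssim\delta^4$. Therefore
$$\partial_t\ell=i\big(\Delta\ell-S_{\le1}F(A)-S_{\le1}B\big)$$
is $O(\delta^2)$ in $L^\infty L^2$. With \eqref{eq:supp} and \eqref{eq:a2}, this gives $\|\jb x^{-b}\partial_tA\|_{L^\infty L^2}\lesssim\delta^2$. Then \eqref{eq:tri} yields
$$\|e\|_{L^2}\lesssim\delta^2\|\jb x^{-\sigma}\beta\|\,\delta^2\lesssim\delta^6,$$
and \eqref{eq:osc} applies.

\emph{The rest of $\jb{G,\partial_tA}$.} The operator $T_{\le N}$ is convolution in time with an integrable kernel. So it is enough to bound
$$\sum_{j\le J}\int_\R|\jb{F(f;f,g),\psi_j}|\,dt ,$$
where $f\in\{\beta,\Pi\beta\}$, $g\in\{A,f\}$, and $\psi_j$ is any time translate of $\partial_t\alpha_j$. By \eqref{eq:supp} and \eqref{eq:a1}, $[\psi_j]_q\lesssim\delta2^{-j}$.

Expand $A=\sum\alpha_{j'}$, and decompose every factor $f$ in \emph{spatial} frequency. By Proposition \ref{prop:dyadic}, $\|P_\mu f\|_{X_\mu}\lesssim\delta^2$. Let $\lambda\ge\mu$ be the two largest frequencies among the factors $f$, and let $g'$ be the remaining factor, which obeys the bounds in \eqref{eq:atoms}. By \eqref{eq:quad}, rescaled to frequency $\lambda$, the corresponding integral is
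$$\lesssim\delta^4\lambda^{1-s}\mu^{-1-s}\sup_t\big([g']_{q,\lambda}[\psi_j]_{q,\lambda}\big).$$
The terms with $\mu\ge\lambda/32$ add up to $O(\delta^6\sum\lambda^{-2s})$. Those with $\mu<\lambda/32$ vanish unless $j\gtrsim\lambda$, or $g'=\alpha_{j'}$ with $j'\gtrsim\lambda$. They add up to $O(\delta^6\sum\lambda e^{-c\lambda})$.
\end{proof}

The last lemma is a truncated form of the Morawetz estimate of Lin and Strauss \cite{LS}. For the Hartree equation see \cite{GV}.

\begin{lem}\label{lem:mor}
Let $A\in C^1(\R;H^\infty)$ be radial and solve $(i\partial_t+\Delta)A=F(A)+H$. Put $E_*=\sup_tE(A(t))$. Then, for $|I|\ge1$,
$$\cM_I(A)\lesssim\min\big\{E_*|I|^{1/2},\ E_*^{1/2}\|A\|_{L^\infty L^2}\big\}+\|\jb x^\sigma H\|^2 .$$
\end{lem}

\begin{proof}
Let $a$ be radial with $a'(r)=1-(1+r)^{1-2\sigma}$. Then $a$ is convex, $a''\simeq\jb r^{-2\sigma}$ and $a'\ge ra''$. Hence
$$-\Delta^2a=-a''''-\frac{2(d-1)}ra'''+\frac{(d-1)(d-3)}{r^3}(a'-ra'')\gtrsim\jb r^{-2\sigma-2}.$$
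For $R\ge1$ put $X=\phi(|x|/R)\nabla a$. The momentum identity reads
\begin{align*}
\frac d{dt}\,2\int X\cdot\operatorname{Im}(\bar A\nabla A)
={}&4\operatorname{Re}\sum_{j,k}\int\partial_jX_k\,\partial_j\bar A\,\partial_kA-\int(\Delta\operatorname{div}X)|A|^2\\
&+\gamma\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^{\gamma+2}}|A(x)|^2|A(y)|^2\\
&+O\Big(\int|H|\big(|\nabla A|+\jb x^{-1}|A|\big)\Big).
\end{align*}
On $|x|\le R$ the first two terms control the density of $\cM(A)$. On $|x|\ge R$ these two terms, and that density, have integral $O(E_*/R)$, by Hardy's inequality. The field $\nabla a$ is monotone, and $X-\nabla a$ has Lipschitz constant $O(1/R)$. So the double integral is at least $-CE_*/R$.

Again by Hardy's inequality, the quantity being differentiated is bounded by $C\min\{RE_*,E_*^{1/2}\|A\|_2\}$. Thus
$$\cM_I(A)\lesssim\min\{RE_*,E_*^{1/2}\|A\|_{L^\infty L^2}\}+\frac{|I|E_*}R+\|\jb x^\sigma H\|\,\cM_I(A)^{1/2}.$$
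Take $R=|I|^{1/2}$, or let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion follows from Theorem \ref{thm:main} and the last statement of Theorem \ref{thm:local}. In $\R^5$ the kernel of $(-\Delta)^{-1}$ is a positive multiple of $|x|^{-3}$. After multiplying $u$ by a constant, the system becomes \eqref{eq:H} with $\gamma=3$ and $s=\frac12$.
\end{proof}

\end{document}
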